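\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Pizzas without preparation]{Lipschitz contact equivalence in $\R^2$ without the Preparation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Birbrair, Fernandes, Gabrielov and Grandjean proved that every continuous function germ on the plane,
definable in a polynomially bounded o-minimal structure, has a finite decomposition called a pizza.
Its minimal pizza is unique, and determines the germ up to sign, a bi-Lipschitz change of variables,
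and a factor bounded away from zero and infinity. We give an elementary proof of these results.
The original proof rests on the Preparation Theorem of van den Dries and Speissegger.
We use instead the mean value theorem, applied to the logarithms of the function and of one partial derivative.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial function germs have moduli for Lipschitz right equivalence \cite{HP}, but not for Lipschitz
contact equivalence (see \cite{BCFR}, \cite{RV}). For germs on the plane definable in a polynomially bounded
o-minimal structure, Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG} described the contact classes explicitly.
Their main theorem says that the plane can be cut into finitely many triangles, on each of which the order of $f$
along arcs is monotone, and the set of arcs of a given order has a width that is an affine function of that order.
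The resulting data are called a pizza. They deduce that a minimal pizza is unique and is a complete invariant.
In this paper we give new proofs of these three statements (Theorems \ref{main}, \ref{unique} and \ref{classification})
for all continuous definable germs. For germs that are not Lipschitz, completeness has to be understood
in the sense in which \cite{BFGG} proves it; see Remark \ref{nonlip}.

In \cite{BFGG}, both the finiteness and the affine behavior come from the Preparation Theorem of van den Dries and
Speissegger \cite{DS}, whose proof uses the model theory of valued o-minimal fields.
The later accounts known to us (\cite{GS}, \cite{BG}, \cite{BM2}) rely on \cite{BFGG} for the existence of a pizza.
We replace the Preparation Theorem by a page of calculus. Let $y$ be a coordinate along the circles centered at the origin.
The slope of $\log|f_y|$ against $\log|f|$ is the definable function $E=ff_{yy}/f_y^2$.
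Its level curves form one definable family, so $f$ has only finitely many orders on them.
Between two such orders $E$ is asymptotically constant, and this makes a power of $|f|$, suitably rescaled,
a bi-Lipschitz function of $y$. The widths are then read off directly.
For uniqueness we recover the minimal pizza from the function itself, so we need neither common refinements
nor a comparison of different sequences of simplifications.
We assume only the textbook facts of o-minimality and the existence of a leading term for a definable
function of one variable \cite{M1}, which is needed to define orders in the first place.

The invariant, the simplification operations and the plan of matching two pizzas triangle by triangle are from \cite{BFGG}.
Lemma \ref{finite} is due to Miller \cite{M2} and Proposition \ref{contact} to Birbrair, Costa, Fernandes and Ruas \cite{BCFR};
we include their short proofs. Zones of arcs were developed in \cite{BM1}, \cite{GS} and \cite{BG},
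and Lemma \ref{position} is stated for Lipschitz functions in \cite[Proposition 2.14]{BG}.
Finding exponents as limits of logarithmic derivatives is a familiar device (see, for example, \cite{M1} and \cite{KMP}).
The piecewise affine relation that we obtain between the orders of $f$ and $f_y$ is related to the polyhedrality
of logarithmic limit sets \cite{A}, which we do not use.

\section{Basic definitions}

Fix a polynomially bounded o-minimal structure on the real field, with field of exponents $\F$.
Sets and maps are definable germs at the origin, and $f,g\colon(\R^2,0)\to(\R,0)$ are continuous.
We use $C^k$ cell decomposition, monotonicity and curve selection freely (see \cite{D}).
For nonnegative functions, $u\asymp v$ means that $u/C\le v\le Cu$ near the origin for some constant $C>0$.

By \cite{M1}, a nonzero definable germ $u(t)$ at $t=0^+$ has the form $ct^p+o(t^p)$ with $c\ne0$ and $p\in\F$.
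We put $\ord u=p$, and $\ord 0=\infty$. By monotonicity and l'H\^opital's rule,
\begin{equation}\label{ord}
\ord u=\lim_{t\to0}\frac{\log|u(t)|}{\log t}=\lim_{t\to0}\frac{t\,\dot u(t)}{u(t)}.
\end{equation}
Note that no definable germ satisfies $|u|\asymp t^r|\log t|$.

\begin{lemma}[\cite{M2}]\label{finite}
If $u_c(t)$ is a definable function of $(c,t)\in\R\times(0,\epsilon)$, then $\ord u_c$ takes finitely many values.
\end{lemma}

\begin{proof}
Discard the $c$ for which the germ $u_c$ is zero. The function $p(c)=\ord u_c$ is definable by (\ref{ord}),
and $s^{p(c)}=\lim_{t\to0}u_c(st)/u_c(t)$ is a definable function of $c$ and $s>0$.
If the image of $p$ were infinite, it would contain an open interval $J$. Then $(s,p)\mapsto s^p$ would be definable
on $(0,\infty)\times J$, and so would $\log s=s^{-p}\,\partial s^p/\partial p$, which is impossible.
\end{proof}

\begin{definition}\label{defcontact}
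The germs $f$ and $g$ are \emph{Lipschitz contact equivalent} if there are definable bi-Lipschitz homeomorphisms
$h$ of $(\R^2,0)$ and $H(x,z)=(h(x),\psi(x,z))$ of $(\R^2\times\R,0)$ with $\psi(x,0)=0$ and $\psi(x,f(x))=g(h(x))$.
They \emph{satisfy $(\star)$} if, for some definable bi-Lipschitz homeomorphism $h$ of $(\R^2,0)$ and one choice of sign,
\[
\pm\, g\circ h=uf,\qquad 1/C\le u\le C. \tag{$\star$}
\]
\end{definition}

\begin{proposition}[\cite{BCFR}]\label{contact}
Lipschitz contact equivalence implies $(\star)$. The converse holds when $f$ and $g$ are Lipschitz.
\end{proposition}

\begin{proof}
Given $H$, we have $|\psi(x,z)|\asymp|z|$, and $\psi(x,\cdot)$ is strictly monotone in a direction which,
by continuity, does not depend on $x$. This gives $(\star)$.
For the converse, replace $g$ by $\pm g\circ h$, and let $\psi(x,z)$ be the median of the three numbers
$z/C$, $Cz$ and $z+g(x)-f(x)$. Then $\psi(x,0)=0$ and $\psi(x,f(x))=g(x)$.
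The function $\psi$ is Lipschitz, and piecewise affine in $z$ with slopes in $[1/C,C]$.
Hence $(x,z)\mapsto(x,\psi(x,z))$ is bi-Lipschitz.
\end{proof}

We work in definable polar coordinates. Traverse the boundary of $[-1,1]^2$ counterclockwise from $(1,0)$,
with constant speed and period $1$, and let $\sigma\colon\R\to S^1$ be the radial projection of this path.
Give the point $t\,\sigma(y/t)$ the coordinates $(t,y)$. Thus $t$ is the distance to the origin and $y$ is defined modulo $t$.
On each region $|y|\le Ct$, $t>0$, this chart is semialgebraic and locally bi-Lipschitz with uniform constants.

\begin{definition}
An \emph{arc} is the graph $y=\gamma(t)$ of a definable germ $\gamma=O(t)$.
If $0<|\gamma-\gamma'|\le t$, the closed region $T(\gamma,\gamma')$ between the two graphs is a \emph{H\"older triangle}
with \emph{sides} $\gamma,\gamma'$ and \emph{exponent} $\beta=\ord(\gamma-\gamma')$.
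\end{definition}

These are the triangles of \cite{BFGG}, together with the complement of a cusp and the plane slit along an arc.
The last two have exponent $1$, and are needed only when triangles are merged in Section 4.
The part of a triangle within distance $t$ of the origin has area $\asymp t^{\beta+1}$, so the exponent is a bi-Lipschitz invariant.
The arcs of a triangle are linearly ordered, and the arcs of the plane are cyclically ordered.

For a function $u(t,y)$ put $u(\gamma)=u(t,\gamma(t))$. The \emph{order} of an arc $\gamma$ with respect to $f$ is
\[
q(\gamma)=\ord f(\gamma).
\]
We shall use three simple facts.
\begin{itemize}
\item[(A)] If $p\in\F$ and $q(\gamma)<p<q(\gamma')$, then some arc between $\gamma$ and $\gamma'$ has order $p$.
Indeed, take the least solution $y$ of $|f(t,y)|=t^p$ between them.
\item[(B)] If $u$ is definable on $X\subset\R^2\setminus\{0\}$ and $\ord u(\gamma)=0$ for every arc $\gamma\subset X$,
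then $|u|\asymp1$ on $X$. This is curve selection in the graph of $\min(|u|,1/|u|)$.
\item[(C)] If a triangle is cut along finitely many arcs, its exponent is the least exponent of the pieces.
Indeed, $\ord(u+v)=\min(\ord u,\ord v)$ for $u,v\ge0$.
\end{itemize}

\begin{definition}
A \emph{zone} of a triangle $T$, or of the plane, is a maximal interval of its arcs on which $q$ is constant.
The \emph{width} of a zone is the infimum of the exponents of the triangles all of whose arcs lie in it;
a single arc has width $\infty$. A triangle $T$ is \emph{elementary} if $q$ is monotone on it or, equivalently by (A),
if it has just one zone of each order that occurs. These orders then fill the directed segment
$Q=[a,b]$ of $\F\cup\{\infty\}$, where $a$ and $b$ are the orders of the first and second side.
We write $\mu(p)$ for the width of the zone of order $p\in Q$.
\end{definition}

A triangle in a zone can be enlarged to contain any given arc of that zone. Hence the width of a zone of $T$ is
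the relative width $\mu_T^*(\gamma)$ of \cite{BFGG}, for each of its arcs $\gamma$.

\begin{definition}\label{slice}
A \emph{slice} is an elementary triangle such that $f$ has a constant sign $s\in\{+,-,0\}$ in its interior, and
one of the following holds:
\begin{enumerate}
\item $Q$ is a point, so that $\mu=\beta$; such a slice is called \emph{flat};
\item $Q$ is not a point, $\beta=\min(\mu(a),\mu(b))$, and there are $\kappa,r\in\F$ with $\mu(p)=\kappa p+r$ for all finite $p\in Q$.
\end{enumerate}
Its \emph{label} is $(\beta,Q,s,\mu)$. A \emph{pizza associated with $f$} is the cyclic sequence of labels of a decomposition
of the plane, along finitely many arcs, into slices. Two pizzas are \emph{equivalent} if they agree up to a cyclic shift,
a change of all the signs, and a reversal of the cyclic order together with all the segments $Q$.
\end{definition}

In a non-flat slice $s\ne0$, so a zone of order $\infty$ is a single side and $\mu(\infty)=\infty$.
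The other conditions imposed on a pizza in \cite{BFGG} hold automatically. Some slice has exponent $1$, by (C).
Adjacent slices have the same order on their common side, and they have the same sign if that order is finite.

\section{Main theorem}

\begin{theorem}\label{main}
Every continuous definable germ $f\colon(\R^2,0)\to(\R,0)$ has an associated pizza.
\end{theorem}

The theorem follows by applying the next two lemmas to the four quadrants.

\begin{lemma}\label{cut}
Every H\"older triangle $T$ can be cut into finitely many triangles with the following properties.
In the interior of each piece, $f$ is $C^1$ and has constant sign. On each piece, either $q$ is constant,
or there are $\kappa,r\in\F$ with $\kappa\ne0$ such that, in the interior,
\begin{equation}\label{straight}
\left|\frac{\partial}{\partial y}\bigl(t^r|f|^\kappa\bigr)\right|\asymp1 .
\end{equation}
\end{lemma}

\begin{proof}
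By cell decomposition we may assume that, in the interior $T^\circ$, the function $f$ is $C^3$ and $f$, $f_y$ have constant signs.
If $f_y=0$ then $q$ is constant on $T$. So let $f_y\ne0$ and, changing the sign of $f$ if necessary, $f>0$. Put
\[
E=\frac{\partial_y\log|f_y|}{\partial_y\log f}=\frac{ff_{yy}}{f_y^2}.
\]
This function is definable, so after cutting again we may assume that $E_y$ has constant sign, possibly zero.
Now $f$ and $E$ are monotone in $y$. In particular $q$ is monotone.

For an arc $\gamma\subset T^\circ$ the order $q(\gamma)$ is finite, and we put
\[
m(\gamma)=\ord f_y(\gamma)\in\F,\qquad e(\gamma)=\lim_{t\to0}E(\gamma)\in[-\infty,\infty].
\]
Let $\gamma,\gamma'\subset T^\circ$ have different orders. By Cauchy's mean value theorem, for each small $t$ the quotient
\[
\frac{\log|f_y(\gamma)|-\log|f_y(\gamma')|}{\log f(\gamma)-\log f(\gamma')}
\]
is the value of $E$ at an intermediate point, so it lies between $E(\gamma)$ and $E(\gamma')$.
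Dividing numerator and denominator by $\log t$ and using (\ref{ord}), we find that
\begin{equation}\label{slope}
\min\bigl(e(\gamma),e(\gamma')\bigr)\le\frac{m(\gamma)-m(\gamma')}{q(\gamma)-q(\gamma')}\le\max\bigl(e(\gamma),e(\gamma')\bigr).
\end{equation}

If $E_y\ne0$, each level set $\{E=c\}$, $c\in\R$, is either an arc or empty as a germ.
Let $S$ consist of the orders of these arcs and of the two sides of $T$; if $E_y=0$, take the sides only.
\emph{The set $S$ is finite.} This is Lemma \ref{finite}, where $u_c(t)$ is the value of $f$ at the point
$(t,y)\in T^\circ$ with $E(t,y)=c$, or $0$ if there is no such point.

Let $a<b$ be consecutive elements of $S$, and let $G$ be the set of arcs of $T$ with $a<q(\gamma)<b$.
These arcs lie in $T^\circ$, and by (A) their orders fill $(a,b)\cap\F$.
\emph{The function $e$ is constant on $G$.} Otherwise take $\gamma,\gamma'\in G$ and a real $c$ with $e(\gamma)<c<e(\gamma')$.
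Then $\{E=c\}$ is an arc between $\gamma$ and $\gamma'$, and its order lies in $S\cap(a,b)$, which is empty.
By (\ref{slope}), the constant value $\lambda$ of $e$ is finite and belongs to $\F$, and for some $r\in\F$ all arcs of $G$ satisfy
\begin{equation}\label{affine}
m(\gamma)=\lambda q(\gamma)-r.
\end{equation}

To pass from $G$ to a triangle, put $t^\infty=0$ and
\[
U=\{(t,y)\in T^\circ:\ t^b<f<t^a,\ |E-\lambda|<1\}.
\]
This definable set contains every arc of $G$, and its fibers over $t$ are open intervals because $f$ and $E$ are monotone.
So it is the interior of a triangle. An arc $\gamma\subset U$ outside $G$ has a finite order equal to $a$ or $b$.
By (\ref{slope}),
\[
|m(\gamma)-m(\gamma')|\le(|\lambda|+1)\,|q(\gamma)-q(\gamma')|\qquad\text{for all }\gamma'\in G.
\]
Letting $q(\gamma')$ tend to $q(\gamma)$, we see that (\ref{affine}) holds for every arc of $U$. By (B),
\[
t^rf^{-\lambda}|f_y|\asymp1\quad\text{on }U.
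\]
If $\lambda=1$, integration in $y$ between two arcs of $G$ of different orders gives
$|\gamma-\gamma'|\asymp t^r|\log t|$, which is impossible.
Hence $\kappa=1-\lambda$ is not zero, and (\ref{straight}) holds on $U$.

The sets $U$ belonging to different pairs $a<b$ are disjoint. Cut $T$ along their sides.
Every order on $T$ lies between the orders of the sides of $T$, so an arc contained in no $U$ has its order in the finite set $S$.
By (A), $q$ is constant on each of the remaining pieces.
\end{proof}

\begin{lemma}\label{width}
Each piece in Lemma \ref{cut} is a slice. If it is not flat, then $\mu(p)=\kappa p+r$, with $\kappa\neq0$ and $r$ as in (\ref{straight}).
\end{lemma}

\begin{proof}
We may assume that $q$ is not constant. By (\ref{straight}), the function $\phi=t^r|f|^\kappa$ is monotone and uniformly
bi-Lipschitz in $y$. By continuity this remains true up to the sides; in particular, if $\kappa<0$ then $f$ does not vanish there.
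So the piece is elementary, and its arcs satisfy
\[
\ord(\gamma-\gamma')=\ord\bigl(\phi(\gamma)-\phi(\gamma')\bigr),\qquad \ord\phi(\gamma)=\kappa q(\gamma)+r .
\]
For the two sides, which have orders $a\ne b$, this gives $\beta=\min(\kappa a+r,\kappa b+r)$.
For two arcs of the same order $p$ it gives $\ord(\gamma-\gamma')\ge\kappa p+r$, so $\mu(p)\ge\kappa p+r$.
Finally let $q(\gamma)=p$ be finite. One of the sides has order different from $p$, so between $\gamma$ and that side there is
an arc $\gamma'$ with $\phi(\gamma')=2\phi(\gamma)$ or $\phi(\gamma')=\phi(\gamma)/2$.
Then $q(\gamma')=p$ and $\ord(\gamma-\gamma')=\kappa p+r$.
This proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\begin{example}
Let $f=y^2+t^4$ on $0\le y\le t/4$. Then $E=\frac12+\frac{t^4}{2y^2}$, whose level arcs $y=Ct^2$ all have order $4$.
Thus $S=\{2,4\}$, $\lambda=\kappa=1/2$, $r=0$ and $U=\{t^2/\sqrt2<y<t/4\}$.
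We obtain a flat slice of exponent $2$, followed by a slice with $Q=[4,2]$ and $\mu(p)=p/2$.
\end{example}

\section{Simplification and classification of pizzas}

We show first that the label of any slice determines the order of an arc from its position.

\begin{lemma}\label{position}
On a non-flat slice $T$ the function $\mu$ is strictly monotone.
If $\gamma_*$ is the side at which it takes its largest value $\mu_*$, then for every arc $\gamma\subset T$
\begin{equation}\label{pos}
\mu(q(\gamma))=\min\bigl(\ord(\gamma-\gamma_*),\,\mu_*\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Cut $T$ as in Lemma \ref{cut}. Some piece is not flat, and all its zones except the first and the last are zones of $T$.
By Lemma \ref{width}, the slope of $\mu$ is not zero. If $\infty\in Q$ the slope is positive, since widths are at least $1$.
So $\mu$ is strictly monotone on all of $Q$.

If $q(\gamma)=q(\gamma_*)$, then (\ref{pos}) holds by the definition of width.
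Otherwise let $\beta'$ be the exponent of $T'=T(\gamma_*,\gamma)$.
For $p$ strictly between $q(\gamma_*)$ and $q(\gamma)$, the whole zone of order $p$ lies in $T'$, so $\beta'\le\mu(p)$.
In the limit, $\beta'\le\mu(q(\gamma))$.
For the opposite inequality, cut $T'$ into slices by Lemmas \ref{cut} and \ref{width}.
By (C) one of them has exponent $\beta'$, and therefore has a zone of width $\beta'$.
That zone lies in a zone of $T$ whose order $p$ is between $q(\gamma_*)$ and $q(\gamma)$.
Hence $\beta'\ge\mu(p)\ge\mu(q(\gamma))$.
\end{proof}

Let $T$ and $T'$ be adjacent slices, with labels $(\beta,Q,s,\mu)$ and $(\beta',Q',s',\mu')$, whose common side has order $b$.
The \emph{simplification} operations of \cite{BFGG} merge them in two cases:

\smallskip
{\bf 1.} Neither is flat, $Q$ and $Q'$ have the same direction, and $\mu$ and $\mu'$ are given by the same affine function.

{\bf 2.} One of them, say $T$, is flat, and $\beta\ge\mu'(b)$.

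\smallskip\noindent
In both cases $T\cup T'$ is a slice with label $(\min(\beta,\beta'),Q\cup Q',s',\mu')$.
Indeed, $q$ is monotone on the union. The two zones of order $b$ fuse into one, whose width is
$\min(\mu(b),\mu'(b))=\mu'(b)$ by (C), and the other zones are unchanged.
The sign is constant if $b$ is finite. If $b=\infty$, we are in case {\bf 2} with $\mu'(\infty)<\infty$,
so both slices are flat and $f$ vanishes on both.

A pizza is \emph{minimal} if neither operation applies. Each operation lowers the number of slices,
so by Theorem \ref{main} every germ has a minimal pizza.

\begin{theorem}\label{unique}
Any two minimal pizzas associated with $f$ are equivalent.
\end{theorem}

\begin{proof}
Consider the cyclically ordered set of all zones of the plane, each marked with its order, its width and the sign of $f$ on it.
This set depends only on $f$. We show that it determines every minimal pizza, read counterclockwise.
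Call a zone \emph{regular} if it lies strictly inside an interval of zones along which the order is strictly monotone
and the width is an affine function of the order.

By operation {\bf 2}, a minimal pizza has no two adjacent flat slices.
If $q$ is constant, it therefore consists of one flat slice of exponent $1$, and we are done.
Otherwise, two successive non-flat slices $T$ and $T'$ are either adjacent or separated by one flat slice $T_0$.
The last zone of $T$, the arcs of $T_0$ if it is present, and the first zone of $T'$ form one zone of the plane,
which we call a \emph{junction}. Let $b$ be its order and $w$ its width. By (C), and because operation {\bf 2} does not apply,
\begin{equation}\label{junction}
\begin{cases}
w=\min(\mu(b),\mu'(b))&\text{if $T_0$ is absent},\\
w=\beta_0<\min(\mu(b),\mu'(b))&\text{if $T_0$ is present, with exponent $\beta_0$}.
\end{cases}
\end{equation}

A zone which is not a junction lies strictly inside a non-flat slice, so it is regular.
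Suppose that a junction were regular. Then $Q$ and $Q'$ would have the same direction, $\mu$ and $\mu'$ would be given by the same
affine function, and $w$ would equal $\mu(b)=\mu'(b)$. By (\ref{junction}) there would be no $T_0$, and operation {\bf 1} would apply.
Thus the junctions are exactly the zones that are not regular.

Two successive junctions and the zones between them now determine $Q$, $s$ and $\mu$, hence also $\beta$,
for the corresponding non-flat slice. Then (\ref{junction}) tells us which junctions contain a flat slice,
and the marks of such a junction give its label.
\end{proof}

\begin{theorem}\label{classification}
Two continuous definable germs $f$ and $g$ satisfy $(\star)$ exactly when their minimal pizzas are equivalent.
Consequently the minimal pizza is an invariant of Lipschitz contact equivalence for all continuous definable germs,
and it is a complete invariant of that equivalence for Lipschitz germs.
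\end{theorem}

\begin{proof}
Assume $(\star)$. The map $h$ sends arcs to arcs, preserves or reverses their cyclic order, and preserves exponents of triangles.
Since $|h(x)|\asymp|x|$, the order of $g$ on $h(\gamma)$ is the order of $f$ on $\gamma$.
So $h$ preserves zones and widths, and carries a minimal pizza of $f$ to an equivalent minimal pizza of $g$.
Now apply Theorem \ref{unique}.

Conversely, let the minimal pizzas be equivalent. After composing $g$ with the reflection $y\mapsto-y$ and changing its sign,
if necessary, we have arcs
\[
\gamma_0<\dots<\gamma_k=\gamma_0+t,\qquad \delta_0<\dots<\delta_k=\delta_0+t
\]
such that the slice $T(\gamma_i,\gamma_{i+1})$ of $f$ and the slice $T(\delta_i,\delta_{i+1})$ of $g$ have the same label.
In particular $\rho_i=(\delta_{i+1}-\delta_i)/(\gamma_{i+1}-\gamma_i)\asymp1$. Define a homeomorphism $h$ of $(\R^2,0)$ by
\[
h(t,y)=\bigl(t,\ \delta_i+\rho_i\,(y-\gamma_i)\bigr)\quad\text{on }T(\gamma_i,\gamma_{i+1}).
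\]
By (\ref{ord}), the germs $\dot\gamma_i$, $\dot\delta_i$ and $t\dot\rho_i$ are bounded.
So the continuous maps $h$ and $h^{-1}$ have bounded derivatives outside finitely many arcs, and $h$ is bi-Lipschitz.

The functions $f$ and $g\circ h$ have the same order on every arc. On a flat slice this is clear.
On a non-flat slice it follows from Lemma \ref{position}, because the label determines which side is $\gamma_*$,
and $h$ multiplies $\gamma-\gamma_*$ by $\rho_i$.
They also have the same sign on every arc, hence everywhere near the origin by curve selection.
Applying (B) to $(g\circ h)/f$ on $\{f\ne0\}$ gives $(\star)$.

The second assertion follows from Proposition \ref{contact}.
\end{proof}

\begin{remark}\label{nonlip}
Theorem 4.9 of \cite{BFGG} (we refer to the arXiv version) is worded without a Lipschitz hypothesis,
and what its proof derives from the equivalence of the pizzas is $(\star)$.
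In that generality $(\star)$ cannot be strengthened to the existence of the map $H$ of Definition \ref{defcontact}.
For example, let $f=x_1^2+x_2^2$ and $g=f+|x_1|^{3/2}|x_2|^{1/2}$ in Cartesian coordinates.
Then $f\le g\le2f$, so the two germs have the same pizzas.
If $H$ existed, $g\circ h=\psi(\cdot,f)$ would be Lipschitz, but $g$ is not Lipschitz in any neighborhood of the origin.
The later formulation in \cite{BG} is for Lipschitz functions.
\end{remark}

\end{document}
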